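# Large Time-Periodic Advection and the Principal Eigenvalue: Generic Convergence for Gradient Drifts and an Open Set of Drifts without a Limit

Claude

*Autonomous unpublished manuscript*

*Abstract:* We study, as $s\to\infty$, the principal eigenvalue $\lambda(s)$ of
$$-\partial_t\varphi-\Delta\varphi-s\,b(x,t)\cdot\nabla\varphi+c(x,t)\varphi=\lambda\varphi$$
with time-periodic coefficients in a smooth bounded domain of $\mathbb R^n$. In a time-dependent medium, degenerate critical points cannot be perturbed away, because local maxima of the potential are created and destroyed during a period. For an open dense set of gradient drifts, in every dimension and under Neumann, Robin or Dirichlet conditions, we prove that $\lambda(s)$ tends to the least mean cost of finitely many hysteresis cycles. We also locate the eigenfunction. The nondegenerate case gives the higher-dimensional extension conjectured by Liu, Lou, Peng and Zhou. For general drifts we prove that generic convergence is false. In every domain of dimension $n\ge2$, and for every $c$ that depends on $x$, there is a $C^2$-open set of drifts for which the Neumann eigenvalue has no limit. It oscillates over almost the whole range allowed by the maximum principle.

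## 1. Introduction

This paper deals with the eigenvalue problem
$$\begin{cases}-\partial_t\varphi-\Delta\varphi-s\,b(x,t)\cdot\nabla\varphi+c(x,t)\varphi=\lambda\varphi&\text{in }\Omega\times\mathbb T,\\ \partial_\nu\varphi+\beta\varphi=0&\text{on }\partial\Omega\times\mathbb T.\end{cases}\tag{1.1}$$
Here $\Omega\subset\mathbb R^n$ is a smooth bounded domain with outer normal $\nu$, and $\mathbb T=\mathbb R/\mathbb Z$. The functions $c$, $b$ and $D_xb$ are continuous on $\overline\Omega\times\mathbb T$. The constant $\beta$ lies in $[0,\infty]$, and $\beta=\infty$ stands for the Dirichlet condition.

By the Krein–Rutman theorem, (1.1) has a unique eigenvalue $\lambda(s)$ with a positive eigenfunction [9]. The sign of $\partial_t$ is a convention and can be changed by reversing time. With our choice, $-\lambda(s)$ is the growth rate of a population obeying $u_t=\nabla\cdot(\nabla u-sbu)-cu$. When $b$ and $c$ do not depend on $t$, the problem is elliptic.

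We ask whether $\lambda(s)$ converges as $s\to\infty$ for a typical drift, and what determines the limit when it does.

### 1.1. Existing studies

For steady incompressible drifts, Berestycki, Hamel and Nadirashvili [2] expressed the limit through first integrals. For a steady gradient drift $b=\nabla m$ with nondegenerate critical points and $\beta=0$, Chen and Lou [6] proved that the limit is the minimum of $c$ over the local maxima of $m$. Peng and Zhou [16] treated degenerate potentials and general boundary conditions in one dimension. They showed that an interval on which $m$ is constant contributes a Dirichlet, Neumann or mixed eigenvalue. Further elliptic results are in [14] and, for planar vector fields, in [13].

Bai, Xu, Zhang and Zhou [1] found that the limit need not exist. Their potential oscillates infinitely often, and by [6] convergence is restored by passing to a nearby nondegenerate potential.

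For time-periodic coefficients, the known results are one-dimensional. Monotone potentials were studied in [15]. Liu, Lou, Peng and Zhou [12, Theorem 1.1] proved the following.

**Theorem 1.1.** *Let $\Omega=(0,1)$, $\beta=0$ and $b=\partial_xm$. Suppose that all critical points of $m(\cdot,t)$ are nondegenerate and that the local maxima form $C^1$ curves $\kappa_1(t),\dots,\kappa_N(t)$. Then $\lambda(s)\to\min_i\int_0^1c(\kappa_i(t),t)\,dt$.*

They conjectured that this holds in higher dimensions, and suggested that the eigenfunction concentrates on some of the curves. They also treated moving plateaus, and drifts independent of $x$.

The hypothesis of Theorem 1.1 is not generic. If the number of local maxima differs at two nondegenerate times, then every nearby potential has a degenerate critical point in between. A generic theory must therefore include degenerate advection.

### 1.2. Main results

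An *orbit* of $v\in C^1(\overline\Omega;\mathbb R^n)$ is a Lipschitz curve in $\overline\Omega$ such that
$$\dot x=v(x)-\dot l\,\nu(x),\qquad \dot l=(v\cdot\nu)_+\mathbf 1_{\partial\Omega}(x)\quad\text{a.e.}$$
It follows $v$ inside $\Omega$ and slides along the boundary where $v$ points outward. We call the total increase of $l$ the *push* of the orbit. An orbit *leaves* $p$ if it is nonconstant, defined on $\mathbb R$, and tends to $p$ at $-\infty$. Orbits that differ by a time shift are identified.

For $f\in C^2(\overline\Omega)$ we use the following terms.

- A *critical point* is a rest point of the orbits of $\nabla f$. Thus it is a point of $\Omega$ where $\nabla f=0$, or a point of $\partial\Omega$ where $\nabla f=\mu\nu$ with $\mu\ge0$.
- An interior critical point is *nondegenerate* if $D^2f$ is invertible there.
- A boundary critical point is *nondegenerate* if $\mu>0$ and the Hessian of $f|_{\partial\Omega}$ is invertible there.

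Let $b=\nabla m$. Our first hypothesis is:

**(H1)** Each $m(\cdot,t)$ has finitely many critical points. They are all nondegenerate when $t$ lies outside a finite set $E\subset\mathbb T$.

We choose the time origin outside $E$. Between consecutive times of $E$, the implicit function theorem arranges the local maxima into finitely many continuous *branches*. Each branch lies in $\Omega$ or in $\partial\Omega$. It has limits at both ends, since its cluster set at an end is connected and finite.

The next two hypotheses concern each branch that arrives at a point $p$ as $t\uparrow t_0\in E$.

**(H2)** One of the following holds.

- The point $p$ is a local maximum of $m(\cdot,t_0)$. We then put $q=p$ and $\mathcal J=\{p\}$.
- Exactly one orbit of $\nabla m(\cdot,t_0)$ leaves $p$, and it converges to a local maximum $q$. We then let $\mathcal J$ be its closure and call it a *jump*.

In both cases exactly one branch starts from $\mathcal J$ at time $t_0$, and it starts from $q$. We call it the *successor*.

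**(H3)** If the arriving branch and its successor both lie in $\Omega$, then $p,q\in\Omega$, and $\mathcal J$ either avoids $\partial\Omega$ or has positive push.

Let $\mathcal M$ be the set of local maxima of $m(\cdot,0)$. For $x\in\mathcal M$, let $\gamma_x(t)$ be the path that starts at $x$ and follows branches and their successors. Define the return map $R:\mathcal M\to\mathcal M$ by $R(x)=\gamma_x(1)$.

Put $\ell(x)=\infty$ if $\gamma_x$ uses a boundary branch during $[0,1]$. Otherwise let $\ell(x)$ be the total push of its jumps during $[0,1]$. With the convention $0\cdot\infty=\infty\cdot0=0$, set
$$\mathcal C(x)=\int_0^1c(\gamma_x(t),t)\,dt+\beta\,\ell(x).$$
A *cycle* is a periodic orbit $O\subset\mathcal M$ of $R$.

**Theorem 1.2.** *Let $n\ge1$ and $b=\nabla m$, and assume (H1)–(H3). Then*
$$\lim_{s\to\infty}\lambda(s)=\lambda_\infty:=\min_{O\text{ a cycle}}\ \frac1{|O|}\sum_{x\in O}\mathcal C(x).$$
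*In particular, $\lambda(s)\to\infty$ if and only if one of the following holds:*

(i) *$0<\beta<\infty$ and every cycle uses a boundary branch;*

(ii) *$\beta=\infty$ and every cycle meets $\partial\Omega$, along a branch or during a jump.*

**Theorem 1.3.** *Hypotheses (H1)–(H3) hold for all $m$ in an open dense subset of $C^\infty(\overline\Omega\times\mathbb T)$.*

We turn to the eigenfunction. Let $\psi$ be the positive eigenfunction of the adjoint problem, and let $\mu_s=\varphi\psi\,dx\,dt$, normalized to have mass one. For a steady gradient drift and steady $c$, one has $\psi=e^{sm}\varphi$, so $\mu_s$ is the measure studied in [6, 16]. To a cycle $O$ we associate the measure $\mu_O$ given by
$$\int h\,d\mu_O=\frac1{|O|}\sum_{x\in O}\int_0^1h(\gamma_x(t),t)\,dt.$$

**Theorem 1.4.** *Under the hypotheses of Theorem 1.2, suppose that $\lambda_\infty<\infty$. Then every weak limit of $\mu_s$ is a convex combination of the measures $\mu_O$ of the minimizing cycles.*

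**Remark 1.1.**

(i) If $E=\emptyset$, then (H2) and (H3) are void. Theorems 1.2 and 1.4 then prove the conjecture of [12] for potentials that are nondegenerate in the above sense. One amendment is needed when $n\ge2$: the map $R$ may permute the maxima.

(ii) Jumps take no time in the limit, but they are affected by the boundary condition. Sliding along the boundary is free under the Neumann condition, has a finite cost under the Robin condition, and is forbidden under the Dirichlet condition.

Our last theorem shows that no result of this kind holds for general drifts. Put
$$c_-=\int_0^1\min_{\overline\Omega}c(\cdot,t)\,dt,\qquad c_+=\int_0^1\max_{\overline\Omega}c(\cdot,t)\,dt.$$
When $\beta=0$, the maximum principle gives $c_-\le\lambda(s)\le c_+$ for every drift.

**Theorem 1.5.** *Let $n\ge2$, $\beta=0$ and $\delta>0$. For every $\Omega$ and $c$ there is a nonempty open set $\mathcal U\subset C^2(\overline\Omega\times\mathbb T;\mathbb R^n)$ such that each $b\in\mathcal U$ satisfies*
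$$\liminf_{s\to\infty}\lambda(s)\le c_-+\delta,\qquad\limsup_{s\to\infty}\lambda(s)\ge c_+-\delta.$$
*More precisely, for each $b\in\mathcal U$ there are $\Lambda>1$ and $\varkappa>0$ such that, for large $s$,*
$$\lambda(s)\le c_-+\delta\ \text{ if }s\log s\in\varkappa\Lambda^{2\mathbb Z},\qquad\lambda(s)\ge c_+-\delta\ \text{ if }s\log s\in\varkappa\Lambda^{2\mathbb Z+1}.$$

To our knowledge, this is the first open set of drifts on which the large-advection limit fails to exist. On an interval every drift is a gradient, so Theorems 1.2, 1.3 and 1.5 give a dichotomy.

**Corollary 1.6.** *Let $\beta=0$, and suppose that $c$ is not a function of $t$ alone. If $n=1$, then $\lambda(s)$ converges for an open dense set of smooth drifts. If $n\ge2$, the smooth drifts for which it converges are not even dense.*

**Remark 1.2.** A logistic population with no-flux boundary conditions persists exactly when $\lambda(s)<0$; see [9]. Suppose that $c_-<0<c_+$. Then, for an open set of flows, increasing the strength of the flow switches the population between persistence and extinction infinitely often.

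Two examples illustrate Theorem 1.2.

*Example 1.* Let $\Omega=(-2,2)$ and $m=x^2/2-x^4/4+ax\sin2\pi t$, with $0<a<6$. If $a<2/(3\sqrt3)$, there are two periodic branches, and $\lambda_\infty$ is the smaller of the two averages of $c$. If $a>2/(3\sqrt3)$, there is a single cycle. It changes sides only when the maximum it occupies disappears, and $\lambda_\infty$ is the average of $c$ along this loop.

*Example 2.* In a disc, take an even nondegenerate potential with exactly two local maxima, both interior, and rotate it through the angle $\pi t$. No maximum traces a $1$-periodic curve. There is one cycle, of length two.

The proofs are probabilistic. The deterministic picture behind Theorem 1.2, slow motion along branches with jumps at folds, is due in the whole space to Zanini [17]. Quadratic barriers near saddles, which we use in Lemma 2.3, appear in [13].

For Theorem 1.5 we let a repelling periodic orbit move slowly toward the boundary. This is a grazing-sliding bifurcation [8], and it persists under perturbation. A particle trapped between the orbit and the boundary is carried across the orbit by the noise, with an overshoot of order $(s\log s)^{-1/2}$. It then spirals away, and the logarithm of the overshoot decides which of two sinks it reaches.

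The log-periodicity of exits through an unstable orbit is Day's *cycling* [7]; see also Berglund and Gentz [3]. There the exit takes an exponentially long time, whereas here it is forced to occur once in every period. The random choice of an attractor in a noisy parameter sweep was studied, for a different bifurcation, in [4].

We do not treat plateaus of $m$ in higher dimensions. We also leave open whether Theorem 1.5 has an analogue for steady drifts.

Section 2 proves Theorems 1.2 and 1.3, Section 3 proves Theorem 1.4, and Section 4 proves Theorem 1.5. Throughout, $\phi$ is a smooth function that is negative in $\Omega$ and equals the signed distance near $\partial\Omega$.

## 2. The principal eigenvalue for gradient advection: Proof of Theorems 1.2 and 1.3

### 2.1. The reflected diffusion and approximate orbits

Let $X$ solve
$$dX_t=s\,b(X_t,t)\,dt+\sqrt2\,dW_t-\nu(X_t)\,dL_t,\qquad X_t\in\overline\Omega,$$
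where $W$ is a Brownian motion and $L$ is nondecreasing and increases only on $\partial\Omega$. This equation, and the equation for orbits, are uniquely solvable forward in time [11].

Put $\Pi=e^{-\beta L_1}$ if $\beta<\infty$. If $\beta=\infty$, let $\Pi$ be the indicator that $X$ avoids $\partial\Omega$ during $[0,1]$. By the Feynman–Kac formula, the period map of (1.1) is
$$\mathcal T_sh(x)=\mathbb E_x\Big[e^{-\int_0^1c(X_t,t)dt}\,\Pi\,h(X_1)\Big].\tag{2.1}$$
Its spectral radius is $e^{-\lambda(s)}$, with eigenfunction $\varphi_0=\varphi(\cdot,0)$. Let $F$ be a compact set on which $\varphi_0>0$. Evaluating $\mathcal T_s^k\varphi_0=e^{-k\lambda(s)}\varphi_0$ at a minimum point of $\varphi_0|_F$ and at a maximum point of $\varphi_0$ gives
$$\inf_F\mathcal T_s^k\mathbf 1_F\le e^{-k\lambda(s)}\le\sup\mathcal T_s^k1.\tag{2.2}$$

An *$\epsilon$-orbit* of $v$ is a continuous curve in $\overline\Omega$ satisfying
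$$dx=v(x)\,d\tau+dw-\nu(x)\,dl.$$
Here $l$ is continuous, nondecreasing and increases only on $\partial\Omega$, and $w$ is continuous with oscillation at most $\epsilon$ on each unit interval. It can always be continued forward by keeping $w$ constant.

Let $G_s$ be the event that $\sqrt2W$ oscillates by at most $s^{-1/3}$ on every subinterval of $[0,1]$ of length $1/s$. Then $\mathbb P(G_s)\to1$. For fixed $\epsilon$ and large $s$,
$$\text{on }G_s,\ \ \tau\mapsto X_{\tau/s}\text{ is an $\epsilon$-orbit of $v$ as long as }\|b(\cdot,t)-v\|_\infty\le\epsilon/2.\tag{2.3}$$
We call $\tau=st$ the *fast time*.

**Lemma 2.1.** *Let $x_j$ be $\epsilon_j$-orbits of $v$ on $[0,T]$, with $\epsilon_j\to0$, $x_j(0)\to x_0$ and $l_j(0)=0$. Then $(x_j,l_j)$ converges uniformly to the orbit $(x,l)$ starting at $x_0$.*

*Proof.* We may assume $|w_j|\le\delta_j\to0$. The curve $x_j-w_j$ has bounded variation, and
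$$d\phi(x_j-w_j)=\nabla\phi(x_j-w_j)\cdot v(x_j)\,d\tau-(1+O(\delta_j))\,dl_j.\tag{2.4}$$
Hence $l_j(T)$ is bounded. For $x'\in\partial\Omega$ and $x''\in\overline\Omega$ we have $(x'-x'')\cdot\nu(x')\ge-C|x'-x''|^2$. Therefore $u=x_j-w_j-x$ satisfies
$$d|u|^2\le C(|u|^2+\delta_j)(d\tau+dl_j+dl).$$
Gronwall's inequality gives $x_j\to x$, and (2.4) then gives $l_j\to l$. ∎

Along an orbit of $\nabla f$ we have $\frac d{d\tau}f(x)=|\dot x|^2$. So if $f$ has finitely many critical points, every orbit converges to one of them. An orbit defined on $\mathbb R$ also does so at $-\infty$. No orbit leaves a local maximum.

**Lemma 2.2.** *Let $f$ have finitely many critical points, and let $p$ be the only one in $\overline B(p,r)$. Let $x_j$ be $\epsilon_j$-orbits of $\nabla f$ with $\epsilon_j\to0$ and $x_j(0)\to p$. Suppose that $x_j$ first reaches $\partial B(p,r)$ at time $\tau_j$. Then a subsequence of $x_j(\tau_j+\cdot)$ converges locally uniformly to an orbit that leaves $p$. In particular, $p$ is not a local maximum.*

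*Proof.* Since $p$ is a rest point, Lemma 2.1 gives $\tau_j\to\infty$. By the same lemma and a diagonal argument, a subsequence converges to an orbit defined on $\mathbb R$. This orbit is on $\partial B(p,r)$ at time $0$ and in $\overline B(p,r)$ before. Hence it leaves $p$. ∎

The next lemma is where the noise is needed. It does not require $b$ to be a gradient.

**Lemma 2.3.** *Let all critical points of $f\in C^2(\overline\Omega)$ be nondegenerate, and let $\delta>0$. There is $\epsilon_0>0$ with the following property. If $t_1<t_2$ and $\|b(\cdot,t)-\nabla f\|_{C^1}\le\epsilon_0$ on $[t_1,t_2]$, then $X_{t_2}$ lies within $\delta$ of a local maximum of $f$ with probability tending to one, uniformly in $X_{t_1}$.*

*Proof. Step 1: leaving a critical point that is not a maximum.* Let $p$ be such a point. We show that, for small $r<\delta$ and small $\epsilon_0$, the mean time needed to leave $B(p,r)$ or to reach $t_2$ is $O(s^{-1}\log s)$. Write $\mathcal L=\partial_t+\Delta+sb\cdot\nabla$.

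Suppose first that $p\in\Omega$. The Hessian $H$ at $p$ is invertible and has a positive eigenvalue. Let $A$ equal $-I$ on the negative eigenspace of $H$, and a large multiple of $I$ on the positive one. Then $AH>0$ and $\operatorname{tr}A\ge3$.

Since $H$ is hyperbolic, the usual contraction argument gives a solution $p_s(t)$ of $\dot y=sb(y,t)$ that stays in $B(p,r)$ on $[t_1,t_2]$. The smallness required of $r$ and $\epsilon_0$ does not depend on $s$, as one sees in the fast time. Put $\xi=x-p_s(t)$, $Q=\frac12A\xi\cdot\xi$ and $z=|\xi|$. Then
$$\mathcal LQ=\operatorname{tr}A+sA\xi\cdot\big(b(x,t)-b(p_s,t)\big),$$
and so, for some $\kappa>0$,
$$\mathcal LQ\ge1+\kappa sz^2,\qquad|Q|+|\nabla Q|^2\le Cz^2\quad\text{in }B(p,r).\tag{2.5}$$

Suppose next that $p\in\partial\Omega$. Use coordinates $(x',h)$, where $h$ is the distance to $\partial\Omega$ and $x'$ are normal coordinates on $\partial\Omega$ at $p$. Define $A$, $p_s$ and $\xi=x'-p_s$ as before, using $f|_{\partial\Omega}$ and the tangential part of $b$ on $\partial\Omega$. Put
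$$Q=\tfrac12A\xi\cdot\xi-\tfrac12h^2,\qquad z^2=|\xi|^2+h^2.$$
Then $\partial_\nu Q=0$ and $\Delta Q\ge1$. Near $p$ we have $b\cdot\nabla h\le-\mu/2$, so
$$(\partial_t+sb\cdot\nabla)Q\ge s\big(\kappa|\xi|^2-Ch|\xi|+\mu h/2\big).$$
Thus (2.5) holds again for small $r$.

Now let $G(Q)=\operatorname{arsinh}(sQ/\Theta)$, with $\Theta$ a large constant. Then $G'=(Q^2+\Theta^2s^{-2})^{-1/2}$ and $|G''|\le sG'/\Theta$. By (2.5),
$$\mathcal LG(Q)\ge G'\,(1+\kappa sz^2/2)\ge\kappa's$$
for some $\kappa'>0$. Since $|G(Q)|\le C\log s$, Itô's formula proves the claim.

*Step 2: conclusion.* Label the critical points $p_1,\dots,p_N$, and fix $r$ as in Step 1. Choose radii $\rho_i<r$, beginning with the highest critical value and going down. Then choose $T_0$ and decrease $\epsilon_0$. By Lemmas 2.1 and 2.2, this can be done so that every $2\epsilon_0$-orbit of $\nabla f$ has the following properties.

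- It enters $\bigcup_iB(p_i,\rho_i)$ within time $T_0$.
- If it starts in $B(p_i,\rho_i)$ and $p_i$ is a local maximum, it stays in $B(p_i,r)$.
- If it goes from $B(p_i,\rho_i)$ to $\partial B(p_i,r)$, then within a further time $T_0$ it enters some $B(p_k,\rho_k)$ with $f(p_k)>f(p_i)$.

By (2.3), the process has these properties on $G_s$. After at most $N$ visits it is therefore captured by a local maximum. By Step 1 and the strong Markov property, the time this takes tends to zero in probability. ∎

### 2.2. Proof of Theorem 1.2

**Lemma 2.4.** *Assume (H1)–(H3), and let $X_0\to x\in\mathcal M$ as $s\to\infty$. Then, in probability, $X_t\to\gamma_x(t)$ for each $t\in[0,1]\setminus E$, and $\Pi\to e^{-\beta\ell(x)}$.*

*Proof. Step 1: along a branch.* Let $\gamma$ be a branch on an interval $[t_1,t_2]$ disjoint from $E$. We claim that if $X_{t_1}\to\gamma(t_1)$, then $\sup_{[t_1,t_2]}|X_t-\gamma(t)|\to0$ on $G_s$.

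Suppose not. Then there are a small $r$, a sequence $s_j\to\infty$, and trajectories in $G_{s_j}$ whose distance from $\gamma$ first equals $r$ at times $\sigma_j\to t_0$. By (2.3) and Lemma 2.1, we have $s_j(\sigma_j-t_1)\to\infty$. A subsequence of $X_{\sigma_j+\tau/s_j}$ then converges to an orbit of $\nabla m(\cdot,t_0)$ that leaves the local maximum $\gamma(t_0)$. This is impossible.

If the branch is interior, the process therefore avoids $\partial\Omega$. If it lies on $\partial\Omega$, then $b\cdot\nabla\phi$ is bounded below by a positive constant near it. Itô's formula for $\phi(X)$ then gives $L_{t_2}-L_{t_1}\to\infty$ in probability. This proves the assertion about $\Pi$ when $\ell(x)=\infty$, once the path has been identified.

*Step 2: across a time $t_0\in E$.* Let $p$, $q$ and $\mathcal J$ be as in (H2), and fix a small $r$. Apply Lemma 2.2 at $p$ and at $q$, together with Lemma 2.1. We obtain $\rho,\epsilon>0$ such that every $\epsilon$-orbit of $\nabla m(\cdot,t_0)$ starting in $B(p,\rho)$ behaves in one of two ways.

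- It stays in $B(p,r)$.
- We have $p\neq q$. After reaching $\partial B(p,r)$, it follows the jump within distance $r$ for a bounded time, and then stays in $B(q,r)$.

In the second case, if $p,q\in\Omega$, its push differs from that of the jump by at most $r$.

Choose $\eta>0$ so small that three conditions hold. The arriving branch is in $B(p,\rho)$ at time $t_0-\eta$. Property (2.3) applies with $v=\nabla m(\cdot,t_0)$ on $[t_0-\eta,t_0+\eta]$. At time $t_0+\eta$, the successor is the only branch within $2r$ of $\mathcal J$, and it lies in $B(q,r)$.

Apply Lemma 2.3 on short intervals ending at $t_0+\eta$. It shows that the distance from $X_{t_0+\eta}$ to the local maxima of $m(\cdot,t_0+\eta)$ tends to zero in probability. Hence $X_{t_0+\eta}$ converges to the successor. In particular, the second alternative occurs when $p\ne q$.

Suppose that both branches are interior. By (H3), if $\mathcal J$ avoids $\partial\Omega$, then so does the process. Otherwise $L$ increases by the positive push of the jump, up to an error $r$.

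Alternating Steps 1 and 2, and letting $r$ and $\eta$ tend to zero, proves the lemma. ∎

*Proof of Theorem 1.2.* By Lemma 2.3 there are radii $\rho_s\to0$ such that $X_1$ lies in one of the sets
$$F_x=\overline B(x,\rho_s)\cap\overline\Omega,\qquad x\in\mathcal M,$$
with probability tending to one, uniformly in $X_0$. By Lemma 2.4,
$$\mathcal T_s1\to e^{-\mathcal C(x)}\quad\text{and}\quad\mathcal T_s\mathbf 1_{F_{R(x)}}\to e^{-\mathcal C(x)}\qquad\text{uniformly on }F_x.$$

Let $O$ be a cycle of finite cost, let $k=|O|$, and let $x\in O$. On $F_x$ we have
$$\mathcal T_s^k\mathbf 1_{F_x}\ge\exp\Big(-\sum_O\mathcal C\Big)-o(1).$$
Also $\varphi_0>0$ on $F_x$, because $x\in\Omega$ if $\beta=\infty$. So (2.2) gives $\limsup\lambda(s)\le\lambda_\infty$.

Conversely, for every $k$,
$$\limsup_{s\to\infty}\,\sup\mathcal T_s^{k+1}1\le e^{\|c\|_\infty}\max_{x\in\mathcal M}\exp\Big(-\sum_{j=0}^{k-1}\mathcal C(R^jx)\Big).$$
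Apart from at most $2|\mathcal M|$ terms, each bounded below by $-\|c\|_\infty$, the sum runs through complete copies of one cycle. Using (2.2) and letting $k\to\infty$, we obtain $\liminf\lambda(s)\ge\lambda_\infty$. The criteria (i) and (ii) follow from the definition of $\mathcal C$ and from (H3). ∎

### 2.3. Proof of Theorem 1.3

Extend $m$ smoothly beyond $\overline\Omega$.

*Step 1: the degenerate points.* We use the classification of degenerate critical points in generic one-parameter families. It follows from Thom's transversality theorem; see [5], and [10] for inequality constraints.

For $m$ in an open dense set $\mathcal O$, there are finitely many degenerate critical points $(p,t_0)$, and they occur at distinct times. Each is of one of the following types.

(a) *Interior fold.* The Hessian has a one-dimensional kernel $\mathbb Re$, and both $D^3m(e,e,e)$ and $\partial_t\nabla m\cdot e$ are nonzero.

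(b) *Boundary fold.* We have $\partial_\nu m>0$, and $m|_{\partial\Omega}$ has a fold as in (a).

(c) *Crossing.* We have $p\in\partial\Omega$ and $\nabla m=0$. The Hessians of $m$ and of $m|_{\partial\Omega}$ are invertible. The curve of zeros of $\nabla m$ crosses $\partial\Omega$ transversally in time.

These points persist under perturbation with their types, and no others appear. Thus (H1) holds on $\mathcal O$.

At a nondegenerate maximum, (H2) and (H3) are trivial. Suppose therefore that a branch arrives at a degenerate point $(p,t_0)$.

In case (a), the nonzero Hessian eigenvalues are negative. So $p$ is a saddle-node, exactly one orbit leaves it, and there is no critical point near $p$ just after $t_0$. In case (b), an orbit leaving $p$ lies in $\partial\Omega$ while it is near $p$, since $\partial_\nu m>0$. The same conclusion follows.

In case (c), the Hessian of $m|_{\partial\Omega}$ is negative definite. Flatten the boundary to $\{x_n=0\}$. The Morse lemma with parameters gives $m=m_1(x_n,t)-|x'|^2$, with $\partial_n^2m_1\ne0$. There are two possibilities.

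- If $\partial_n^2m_1<0$, there is exactly one critical point near $p$ at each time near $t_0$, and it is a maximum. It is interior on one side of $t_0$ and on the boundary on the other. So (H2) and (H3) hold with $q=p$.
- If $\partial_n^2m_1>0$, the arriving branch is on the boundary, and there is no critical point near $p$ just after $t_0$. At time $t_0$ we have $m<m(p)$ on a punctured boundary neighbourhood of $p$. Hence an orbit leaving $p$ is interior near $p$, and lies on the unstable curve of the saddle $p$. This curve is transversal to $\partial\Omega$, so exactly one orbit leaves $p$.

It remains to arrange two properties of each of these finitely many leaving orbits.

(A) It converges to a local maximum.

(B) If both of its ends are interior, it avoids $\partial\Omega$ or has positive push.

Its limit $q$ is automatically nondegenerate, because the degenerate times are distinct.

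*Step 2: openness.* Let $m_j\to m\in\mathcal O$. The leaving orbits of $m_j$ are $\epsilon_j$-orbits of $\nabla m(\cdot,t_0)$, with $\epsilon_j\to0$. They start near $p$ and exit a fixed ball around $p$. By Lemmas 2.1 and 2.2, they converge to the leaving orbit of $m$ together with their pushes on bounded intervals. If $q$ is a maximum, they afterwards stay near $q$. Hence (A) is an open condition, and so is the conjunction of (A) and (B).

*Step 3: density.* Put $f=m(\cdot,t_0)$. Consider a nonconstant arc of the leaving orbit that lies in $\Omega$, or in the part of $\partial\Omega$ where $\partial_\nu f>0$. We can redirect the orbit through any point of $\Omega$, respectively $\partial\Omega$, that is close enough to the end of the arc.

To do so, take a $C^\infty$-close curve that agrees with the old orbit at the beginning and with the orbit through the new point at the end. Add to $f$ a function that vanishes on this curve and whose gradient cancels the component of $\nabla f$ normal to it. This function can be chosen $C^\infty$-small and supported near the interior of the arc. Since $f$ increases along orbits, the rest of the orbit avoids its support. After a cutoff in time, the critical points of $m$ are unchanged.

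Suppose that $q$ is not a maximum. Consider the points whose orbits stay in a small ball around $q$. By the stable manifold theorem, they form a nowhere dense set in $\Omega$ and in $\partial\Omega$. For $q\in\partial\Omega$, we apply that theorem on $\partial\Omega$ and use that nearby interior orbits hit $\partial\Omega$ transversally.

Redirect the orbit through a point that is close to $q$ and outside this set. By Lemma 2.2, its new limit has a critical value larger than $f(q)$. Finitely many repetitions give (A).

Finally, suppose that the orbit has interior ends and touches $\partial\Omega$ with zero push. Then it is a trajectory of the extended gradient field. Redirect that trajectory through a point outside $\overline\Omega$, close to a point of contact. The new orbit has positive push, and (A) persists by Step 2. ∎

## 3. The principal eigenfunction: Proof of Theorem 1.4

Let $h\in C(\overline\Omega\times\mathbb T)$, and write $\lambda(s;\epsilon)$ for the principal eigenvalue with $c$ replaced by $c+\epsilon h$. We have
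$$\lambda(s;\epsilon)=-\lim_{k\to\infty}\frac1k\log\sup\mathcal T_s^k1.$$
By (2.1) and Hölder's inequality, this is concave in $\epsilon$. Since the eigenvalue is simple, its derivative at $\epsilon=0$ is $\int h\,d\mu_s$. Hence
$$\lambda(s;\epsilon)\le\lambda(s)+\epsilon\int h\,d\mu_s.$$

Let $\mu$ be a weak limit of $\mu_s$. There are finitely many cycles, so for small $\epsilon>0$ Theorem 1.2 gives
$$\lim_{s\to\infty}\lambda(s;\epsilon)=\lambda_\infty+\epsilon\min_{O\text{ minimizing}}\int h\,d\mu_O.$$
It follows that $\int h\,d\mu\ge\min_O\int h\,d\mu_O$ for every $h$, where $O$ runs over the minimizing cycles. By the Hahn–Banach theorem, $\mu$ lies in the convex hull of their measures. ∎

## 4. The principal eigenvalue for general advection: Proof of Theorem 1.5

Let $\delta'>0$ be small; it will be fixed at the end in terms of $\delta$ and $c$. Choose $A$ and $K$ such that
$$\frac{A+2}{A^2}\le\frac{\delta'}2,\qquad\frac{6(A+1)}K\le\frac{\delta'}2,$$
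and put $\Lambda_0=(10K)^4$.

### 4.1. A repelling cycle and two sinks

Take a ball in $\Omega$ that is tangent to $\partial\Omega$ at a point $P_0$. Let $\varrho_0$ be half its radius, and let $\nu_0=\nu(P_0)$. Use cylindrical coordinates $(\varrho,\vartheta,z)\in(0,\infty)\times\mathbb T\times\mathbb R^{n-2}$ centred at $P_0-\varrho_0\nu_0$, with $P_0=(\varrho_0,0,0)$.

Let $V$ be a smooth field on $\mathbb R^n$ that is given, for $|\varrho-\varrho_0|<\varrho_0/2$ and $|z|<\varrho_0/2$, by
$$\dot\varrho=(\varrho-\varrho_0)\log\Lambda_0,\qquad\dot\vartheta=1,\qquad\dot z=-z.$$
The circle $\{\varrho=\varrho_0,\ z=0\}$ is a hyperbolic periodic orbit. It lies in $\Omega$ except for a quadratic tangency at $P_0$. In the coordinates
$$(\theta,y,z)\mapsto(\varrho_0+\Lambda_0^\theta y,\ \theta,\ e^{-\theta}z)$$
we have $V=\partial_\theta$. One turn replaces $(y,z)$ by $(\Lambda_0y,z/e)$.

We now insert two sinks. Put $r_1=\varrho_0\Lambda_0^{-3}$ and, for $i=1,2$,
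$$I_i=r_1\Lambda_0^{(2i-1)/4}\Big[\frac1{4K},\,4K\Big],\qquad D_i=\{-y\in I_i,\ |z|\le r_1\}.$$
The intervals $I_i$ are disjoint and lie in $(2r_1,\Lambda_0r_1/2)$. Let $q_i$ be the centre of the box $[\frac38,\frac58]\times D_i$. Let $\chi_i$ be a cutoff equal to $1$ on this box and supported in a slightly larger one. In the coordinates $(\theta,y,z)$, replace $V$ near the box by
$$(1-\chi_i)\,\partial_\theta+\chi_i\,(q_i-\cdot\,).$$
We keep the name $V$ for the modified field.

While $\theta<\frac12$, the modification keeps $\dot\theta>0$ and moves $(y,z)$ toward the centre of the convex set $D_i$. Consequently, for every $j\ge1$,
$$\text{the orbits from }\{0\le\theta\le\tfrac14,\ -y\in\Lambda_0^{-j}I_i,\ |z|\le|y|\}\text{ converge to }q_i.\tag{4.1}$$
Indeed, they miss both boxes during their first $j$ turns. They also stay in the cone $\varrho_0-\varrho\ge|z|$, away from the circle, and hence in $\Omega$.

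### 4.2. One turn near the cycle

In this subsection and the next, $b$ is any drift that is $C^2$-close to $V(x-t\nu_0)$ for $|t|\le t_*$, where $t_*$ is small. We extend it beyond $\overline\Omega$, keeping it close. The constants in Lemma 4.1 are uniform in $b$ and do not depend on $t_*$.

The hyperbolic periodic orbit persists for each frozen time. The maximum of $\phi$ on it changes sign near $t=0$. After a small shift of time, which depends on $b$, the periodic orbit $\Gamma$ of $b(\cdot,0)$ therefore satisfies
$$P:=\Gamma(0)\in\partial\Omega,\qquad\phi(\Gamma(\theta))\le-c_0\operatorname{dist}(\theta,T\mathbb Z)^2.\tag{4.2}$$
Here $T\approx1$ is its period and $c_0>0$.

Write $\nu=\nu(P)$ and $\Sigma=b(P,0)^\perp$; then $\nu\in\Sigma$. Let $\Psi$ be the unreflected flow of $b(\cdot,0)$. During each turn we use the coordinates
$$x=\Psi_\theta(P+w),\qquad w\in\Sigma.$$
The Poincaré map of $b(\cdot,t)$ on $P+\Sigma$ has the form
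$$w\mapsto Mw+t(I-M)u+O(|w|^2+t^2).\tag{4.3}$$
For the model drift, $u=\nu$ and $M=\operatorname{diag}(\Lambda_0,e^{-1}I)$. For $b$, both are close to these values.

Let $\Lambda\approx\Lambda_0$ be the unstable eigenvalue of $M$. Let $a$ be its left eigenvector with $a\cdot\nu=1$, and put $a'=a-\nu$. Define
$$\hat w=w-tu,\qquad y=a\cdot\hat w,\qquad z=\hat w-(\hat w\cdot\nu)\nu,\qquad g=-t\,u\cdot\nu.$$
To first order, $y$ is the unstable coordinate relative to the moving cycle, and $g$ is the gap between that cycle and the boundary. Below, $\alpha>0$ is a constant that can be made as small as we wish by taking $b$ close to the model. In particular $|a'|\le\alpha$.

We work in the fast time, with Brownian motion $\widetilde W_\tau=\sqrt s\,W_{\tau/s}$. Put
$$r_s=s^{-1/2}\log^2s,\qquad\mathcal E(r)=r^{7/5}+s^{-1/2}r^{1/5}\log s.$$

**Lemma 4.1.** *There is $r_0>0$ such that the following holds for large $s$. Let $r_s\le r\le r_0$ and $\eta=r^{2/5}$. Suppose that at a stopping time $\sigma$,*
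$$|w|\le5r,\qquad|t|\le5r,\qquad\eta/(2\Lambda)\le\theta\le2\eta.$$
*Let $\sigma'$ be the first time after $\sigma+T-5\eta$ at which the phase $\theta$ of the next turn equals $\eta$, capped at $\sigma+2T$. Put*
$$\xi=\sqrt{2/s}\int_0^{T-5\eta}M\,Dw(\Gamma(\tau))\,d\widetilde W_{\sigma+\tau}.$$
*Outside an event of conditional probability $O(s^{-3})$, the cap is not reached, and the values $y',z'$ at time $\sigma'$ satisfy*
$$\begin{aligned}y'&=\min\{\Lambda y+a\cdot\xi,\ g+a'\cdot z'\}+O(\mathcal E(r)),\\|z'|&\le\tfrac12|z|+\alpha|y|+|\xi|+O(\mathcal E(r)).\end{aligned}\tag{4.4}$$

*Proof.* Stop the process if $|w|$ exceeds a large multiple of $r$. The estimates below show that this does not happen, since $\mathcal E(r)\ll r$. We bound each stochastic integral with quadratic variation $O(q)$ by $\sqrt q\log s$. By the exponential martingale inequality, these bounds fail with probability $O(s^{-3})$.

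*Away from the contact point.* By (4.2) and $r\ll\eta^2$, the process avoids $\partial\Omega$ while $\eta/(4\Lambda)\le\theta\le T-\eta$. Itô's formula then gives $\theta=\theta(\sigma)+\tau+O(r)$ and
$$dw=\big(t\,Dw\,\partial_tb(\Gamma(\theta),0)+O(r^2)\big)\,d\tau+\sqrt{2/s}\,Dw(X)\,d\widetilde W.$$
In particular $X_{\sigma+\tau}=\Gamma(\tau)+O(\eta)$. Replacing $Dw(X)$ by $Dw(\Gamma(\tau))$ changes the stochastic integral by $O(s^{-1/2}\eta\log s)$.

At time $\sigma+T-5\eta$ we pass to the coordinates of the next turn. This replaces $w$ by $Mw+O(r^2)$, and the new phase lies in $[-6\eta,-2\eta]$. Comparing the drift term with (4.3), we find that the new value of $w$ is
$$w_{\rm in}=Mw+t(I-M)u+\xi+O(\mathcal E),$$
where $w$ on the right is the value at time $\sigma$.

*Past the contact point.* Consider the next time interval of length $O(\eta)$. Let $l$ be the increase of $L$ since its beginning. At $P$, the derivative $Dw$ is the orthogonal projection onto $\Sigma$, and $\nabla\theta\cdot\nu=0$. Therefore
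$$w=w_{\rm in}-l\,(\nu+O(\eta))+O(\mathcal E),\qquad\phi(X)=\phi(\Gamma(\theta))+w\cdot\nu+O(\eta r).$$

At a time of contact, $\phi(X)=0$ and $\phi(\Gamma(\theta))\le0$. This gives $l\le(w_{\rm in}\cdot\nu)_++O(\mathcal E)$. So $l=O(r)$, and $\theta$ still advances at unit speed up to an error $O(r)$.

When $\theta=0$, the inequality $\phi(X)\le0$ gives $l\ge w_{\rm in}\cdot\nu-O(\mathcal E)$. Hence, at time $\sigma'$,
$$w'=w_{\rm in}-(w_{\rm in}\cdot\nu)_+\,\nu+O(\mathcal E).$$
Since $t$ changes by $O(1/s)$ during the turn, this reads
$$\hat w'=M\hat w+\xi-\big((M\hat w+\xi)\cdot\nu-g\big)_+\nu+O(\mathcal E).$$
Take the scalar product with $a$, using $a\cdot\hat w=\hat w\cdot\nu+a'\cdot z$, and project onto $\nu^\perp$. This gives (4.4). ∎

The same proof applies to the orbits of a frozen field, with $\xi=0$ and error $O(r^{7/5})$. Put
$$\mathcal R(g)=\{g/2\le y\le2g,\ |z|\le g\}.$$
Let $t<0$ be small with $|t|\ge r_s$, and take $r=|t|$. If $|\xi|\le s^{-1/2}\log s$, then (4.4) shows that
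$$(y,z)\in\mathcal R(g)\quad\Longrightarrow\quad|y'-g|\le0.1\,g,\quad|z'|\le0.6\,g.\tag{4.5}$$
Thus the particle is trapped between the cycle and the boundary.

### 4.3. Escape from the trap

**Proposition 4.2.** *There is $v=v(b)>0$ with the following property. Put $\zeta_s=\sqrt{v/(s\log s)}$. Fix $\zeta>0$ with $3K\zeta\le r_0$, and let $s\to\infty$ subject to $\zeta_s\in\zeta\Lambda^{\mathbb Z}$. Suppose that at a stopping time with $t\approx-t_*$ we have $\theta=|t|^{2/5}$ and $(y,z)\in\mathcal R(g)$. Then, with probability at least $1-\delta'-o(1)$, there is a time $t\in[-r_s,0]$ at which*
$$0<\theta\le\tfrac14,\qquad\frac\zeta{3K}\le-y\le3K\zeta,\qquad|z|\le|y|.$$

*Proof.* We apply Lemma 4.1 at most $O(s)$ times, so its exceptional events have total probability $o(1)$. We first use it with $r=|t|$. By (4.5), the process stays in $\mathcal R(g)$ at successive turns until $|t|\le r_s$.

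*Step 1: a recursion with independent Gaussian increments.* From now on we take $r=r_s$ and number the turns $k=0,1,\dots$. Let $\sigma_k$ be the stopping times, and let $\mathcal F_k$ be the past at $\sigma_k$. If the recursion stops or fails, we continue formally with $\sigma_{k+1}=\sigma_k+T$ and the same formula for $\xi_k$.

Then the $\xi_k$ are identically distributed centred Gaussian vectors. Each $\xi_k$ is independent of $\mathcal F_k$ and measurable for $\mathcal F_{k+1}$. Put
$$h=\sqrt{\log s},\qquad J=\lceil\log s\rceil,\qquad N_k=\sum_{j=0}^{J-1}\Lambda^{-j-1}\,a\cdot\xi_{k+j}.$$
The variance of $N_k$ is $v_s/s$, where $v_s$ converges to a constant $v>0$.

In Steps 1–3 we measure lengths in units of $\sqrt{v_s/s}$. In these units:

- $N_k$ is a standard normal variable;
- the error in (4.4) is $O(s^{-0.09})$;
- $g_0$ is of order $h^4$, and each decrement $g_k-g_{k+1}$ lies between two positive multiples of $s^{-1/2}$.

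There is a constant $C_1\ge3$, uniform in $b$, such that with probability $1-o(1)$ all the quantities $|\xi_k|$, $|a\cdot\xi_k|$ and $|N_k|$ that occur are at most $C_1h$.

Run the recursion until $y_k\le-100C_1h$ or $g_k<h/2$. Put $D_k=g_k+a'\cdot z_{k+1}$. If $\alpha$ is small in terms of $C_1$, induction in (4.4) gives
$$y_k\le2g_k,\qquad|z_k|\le g_k+4C_1h,\qquad|D_k-g_k|\le g_k/10.\tag{4.6}$$
On the exceptional events, and after the recursion has stopped, we redefine $D_k=g_k$ as soon as the last inequality is not available. Thus $D_k$ is $\mathcal F_{k+1}$-measurable and always satisfies that inequality while $g_k>0$.

Put
$$Y_k=y_k+N_k,\qquad Z_k=D_k+N_{k+1}.$$
We have $\Lambda N_k=a\cdot\xi_k+N_{k+1}-\Lambda^{-J}a\cdot\xi_{k+J}$. So (4.4) becomes
$$Y_{k+1}=\min\{\Lambda Y_k,\ Z_k\}+O(s^{-0.09}).\tag{4.7}$$
Note that $N_{k+1}$ is independent of $\mathcal F_{k+1}$.

*Step 2: the first negative $Z_k$.* Let $\gamma=s^{-0.05}$. We claim that, with probability at least $1-\delta'-o(1)$, there is an index $k_1$ with $0.6h\le g_{k_1}\le2h$ such that
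$$Z_k\ge\gamma\ \ (k<k_1),\qquad\frac1{Kh}\le-Z_{k_1}\le\frac Kh,\qquad Z_k>0\ \ (k_1<k\le k_1+J).\tag{4.8}$$

There are $O(s^{1/2}\log^2s)$ indices with $g_k>2h$. For each of them $\mathbb P(Z_k<\gamma)\le s^{-1.4}$, so we may ignore them.

For the later indices put $p_k=\mathbb P(Z_k<0\mid\mathcal F_{k+1})$. At least $s^{1/2}$ of them have $0.7h\le g_k\le0.8h$, and for those $p_k\ge s^{-0.39}$. Hence the partial sums of the $p_k$ reach $A$ before $g_k$ falls below $0.7h$.

Let $\mathcal K$ consist of these later indices, up to and including the first one at which the partial sum reaches $A$. Then $\{k\in\mathcal K\}\in\mathcal F_{k+1}$ and
$$A\le\sum_{\mathcal K}p_k\le A+1.$$
On $\mathcal K$, and for $J$ further steps, $h/2\le D_k\le3h$. In particular $p_k\le s^{-1/8}$ there. We now exclude three events.

(a) *An overshoot of the wrong size.* For a standard normal $N$, uniformly in $h/2\le D\le3h$ and $|x|\le K$,
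$$\mathbb P(N<-D-x/h)=(1+o(1))\,e^{-xD/h}\,\mathbb P(N<-D).$$
Given $\mathcal F_{k+1}$, the probability that $-1/(Kh)<Z_k<\gamma$ or $Z_k<-K/h$ is therefore at most
$$\big(3/K+e^{-K/2}+o(1)\big)\,p_k\le6p_k/K.$$
So this happens for some $k\in\mathcal K$ with probability at most $6(A+1)/K\le\delta'/2$.

(b) *Two nearby negative values.* For $k<k'\le k+J$, the Gaussian pair $(N_{k+1},N_{k'+1})$ is independent of $\mathcal F_{k+1}$. Its correlation lies in $[0,1/\Lambda]$. Given any value $N_{k+1}\ge-4h$, the probability that $N_{k'+1}\le-h/2$ is at most $s^{-0.1}$. Also $\mathbb P(N_{k+1}<-4h)\le s^{-8}$. The expected number of such pairs with $k\in\mathcal K$, $Z_k<0$ and $Z_{k'}\le0$ is thus at most
$$J\big((A+1)s^{-0.1}+s^{-7}\big)=o(1).$$

(c) *No negative value.* Let $S=\sum_{\mathcal K}(\mathbf 1_{\{Z_k<0\}}-p_k)$. Terms whose indices differ by at least $J$ are orthogonal. For closer indices, the product of two terms is at most $\mathbf 1_{\{Z_k<0,\,Z_{k'}<0\}}+p_kp_{k'}$. By (b) and the bound $p_{k'}\le s^{-1/8}$, these products contribute at most $o(1)$ to $\mathbb ES^2$. Hence $\mathbb ES^2\le A+1+o(1)$. If no $Z_k$ with $k\in\mathcal K$ is negative, then $S\le-A$. This has probability at most $(A+2)/A^2\le\delta'/2$.

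Outside these events, the first index with $Z_k<\gamma$ satisfies (4.8).

*Step 3: leaving the scale of the noise.* Assume (4.8). We have $Y_0>\gamma$, so (4.7) gives $Y_k\ge\gamma/2$ for $k\le k_1$. In particular, the recursion has not stopped by then. By (4.7) and (4.8),
$$Y_{k_1+1+j}=(1+o(1))\,\Lambda^jZ_{k_1}$$
as long as $j\le J$ and the recursion runs. After $O(\log h)$ steps it therefore stops, with $y_k\le-100C_1h$. At that index $|y_k-Y_k|\le|y_k|/100$, and $|z_k|\le|y_k|$ by (4.6).

*Step 4: growth to a fixed size.* Return to the original units. Continue with Lemma 4.1, now taking $r=\max\{r_s,|y|\}$, for as long as $r\le r_0$. We may again assume that the noise terms obey the bound of Step 1. They are then at most $|y|/100$, and so is the error term if $r_0$ is small.

Suppose that $g\ge0$, $y<0$ and $|z|\le|y|$. Then (4.4) gives $|z'|\le|y|$, and the minimum is attained by its first entry. Thus
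$$y'=\Lambda y+a\cdot\xi+O(\mathcal E(r)),\qquad|y'|\ge\Lambda|y|/2.$$
This stage lasts $O(\log s)$ turns, so $g$ does remain positive.

Because $|y|$ grows geometrically, the relative errors are summable. Their sum is at most
$$\frac1{50\Lambda}+O(r_0^{2/5})+o(1).$$
For small $r_0$, the value of $-y$ at turn $k_1+1+j$ is therefore within a factor $2$ of $\Lambda^j|Z_{k_1}|\sqrt{v_s/s}$. By (4.8), it lies in
$$\Lambda^j\zeta_s\Big[\frac1{3K},\,3K\Big].$$
Choose $j$ with $\Lambda^j\zeta_s=\zeta$. ∎

### 4.4. Construction of the open set

We say that a drift *holds* a continuous path $q(t)\in\Omega$ on a compact time interval if, for some $r>0$,
$$b(x,t)\cdot(x-q(t))<0\qquad\text{whenever }0<|x-q(t)|\le r.$$
The distance to $q(t)$ then decreases along nearby frozen orbits. By Lemma 2.1 and (2.3), a trajectory in $G_s$ that starts within $r/2$ of $q$ enters any prescribed neighbourhood of $q(t)$ in time $O(1/s)$, and stays in it. This remains true for all drifts that are uniformly close enough to $b$.

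Finitely many disjoint smooth paths are held by some smooth drift. A convex combination of two drifts that hold a path also holds it. So we can pass from one such drift to another by linear interpolation in time.

Fix $t_*\le\delta'/4$ so small that the preceding subsections apply, and put $V_-=V(\cdot+t_*\nu_0)$. By the frozen version of (4.5), the return map of $V_-$ to the section $\{\theta=t_*^{2/5}\}$ sends $\mathcal R(t_*)$ into its interior. Let $p\in\Omega$ be the point reached after half a turn from the centre of this set. Let $B'$ be a ball around $p$, so small that all orbits from $\overline{B'}$ come from $\mathcal R(t_*)$. By Lemma 2.1, for small $\epsilon$,
$$\begin{gathered}\text{an $\epsilon$-orbit of $V_-$ that starts in $\overline{B'}$ crosses the section}\\\text{at every turn, in a fixed compact subset of the interior of }\mathcal R(t_*).\end{gathered}\tag{4.9}$$

We now define a periodic drift $\bar b$ in six consecutive stages. All stages except the fifth take a total time of at most $\delta'$.

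**Stage 1.** Let $\bar b=\nabla f$, where $f$ is smooth, has only nondegenerate critical points, and satisfies $\partial_\nu f<0$. By Lemma 2.3, the process ends this stage near one of the local maxima of $f$. This holds with probability tending to one, wherever the process starts. These maxima are interior, and $\nabla f$ holds them.

**Stage 2.** Hold these points while moving them along disjoint paths into a ball $B\Subset\Omega$ centred at $p$. This is possible because $n\ge2$. Arrange that the field then points inward along $\partial B$. Interpolate to a field equal to $p-x$ near $\overline B$, and wait. The process stays near $B$ during the interpolation and is then brought close to $p$.

**Stage 3.** Interpolate to a field that holds $p$ and equals $V_-$ outside $B'$. Then interpolate to $V_-$. After its last visit to $\overline{B'}$ in this stage, the trajectory is an $\epsilon$-orbit of $V_-$. So (4.9) applies to it.

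**Stage 4.** Let $\bar b=V(x-t\nu_0)$ for $|t|\le t_*$. This drift holds the paths $q_i+t\nu_0$.

**Stage 5.** Hold two disjoint smooth paths $q_1(t)$ and $q_2(t)$ that continue those of Stage 4. Choose them so that, over this stage,
$$\int\Big(c(q_1(t),t)-\min_{\overline\Omega}c(\cdot,t)\Big)dt\le\delta',\qquad\int\Big(\max_{\overline\Omega}c(\cdot,t)-c(q_2(t),t)\Big)dt\le\delta'.$$
Such paths exist because the space of ordered pairs of distinct points of $\Omega$ is connected. One takes piecewise constant paths and joins the pieces quickly.

**Stage 6.** Interpolate back to $\nabla f$.

We round off the corners in time, outside Stage 4, by a change that is uniformly small together with its first $x$-derivatives. This makes $\bar b$ smooth and does not affect the assertions above.

*Proof of Theorem 1.5.* Fix $j\ge1$ with $\Lambda_0^{1-j}r_1\le r_0$, and let $\mathcal U$ be a small $C^2$-neighbourhood of $\bar b$. For $b\in\mathcal U$, let $\Lambda$ and $v$ be as above, and put
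$$\zeta_1=r_1\Lambda_0^{1/4-j},\qquad\zeta_2=\Lambda^{1/2}\zeta_1.$$
Fix $i\in\{1,2\}$, and let $s\to\infty$ subject to $\zeta_s\in\zeta_i\Lambda^{\mathbb Z}$. We take the period to begin with Stage 1.

The arguments for Stages 1–3 apply to every $b\in\mathcal U$. The coordinates of Section 4.2 depend continuously on $b$. So, by (4.9), the hypothesis of Proposition 4.2 is met within a few turns of the start of Stage 4. This has probability tending to one, uniformly in $X_0$.

By that proposition, with probability at least $1-\delta'-o(1)$ the process then reaches a small neighbourhood of the compact set in (4.1). This neighbourhood lies in the basin of $q_i$. By Lemma 2.1 and (2.3), the process arrives near $q_i$ after a bounded fast time. It is then held near $q_i(t)$ throughout Stage 5.

Write $c_1=c_-$ and $c_2=c_+$. Taking $\mathcal U$ small enough, we obtain from (2.1) that
$$\sup_{\overline\Omega}\big|\mathcal T_s1-e^{-c_i}\big|\le C\delta'$$
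for all large admissible $s$. The constant $C$ depends only on $\|c\|_\infty$. Now apply (2.2) with $F=\overline\Omega$ and $k=1$. If $\delta'$ was chosen small enough, it gives $|\lambda(s)-c_i|\le\delta$.

Finally, put $\varkappa=v\zeta_1^{-2}$. The condition $\zeta_s\in\zeta_1\Lambda^{\mathbb Z}$ means $s\log s\in\varkappa\Lambda^{2\mathbb Z}$, and the condition $\zeta_s\in\zeta_2\Lambda^{\mathbb Z}$ means $s\log s\in\varkappa\Lambda^{2\mathbb Z+1}$. Each holds along a sequence $s\to\infty$. ∎
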